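\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage[vmargin={1.25in,1.25in},hmargin={1.3in,1.3in}]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Largest minimal percolating sets\\ in two-dimensional bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bootstrap percolation on the $n\times n$ square grid. Some vertices are infected at the start, and every vertex with at least $2$ infected neighbours becomes infected in turn. A minimal percolating set is an initial set that infects the whole grid although none of its proper subsets does. Bollob\'as asked how large such a set can be. Morris showed that the answer lies between $4n^2/33+o(n^2)$ and $(n+2)^2/6$, and suspected that the lower bound is sharp. We prove that the answer is $2n^2/15+O(n)$.
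\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns an extremal question about $2$-neighbour bootstrap percolation on the square grid. We ask how many elements an initially infected set can have if it infects the whole grid and none of its elements can be spared.

In $r$-neighbour bootstrap percolation on a graph $G$ one starts with a set $A_0=A$ of infected vertices, or \emph{sites}, and puts
\[
A_t=A_{t-1}\cup\{v\in V(G): v\text{ has at least }r\text{ neighbours in }A_{t-1}\}.
\]
The \emph{closure} of $A$ is $\cl A=\bigcup_tA_t$, and $A$ \emph{percolates} if $\cl A=V(G)$. A percolating set is \emph{minimal} if it has no percolating proper subset.

The model is due to Chalupa, Leath and Reich~\cite{CLR}, and it has mostly been studied with $A$ chosen at random. For $G=[n]^2$ and $r=2$, Aizenman and Lebowitz~\cite{AL} found the order of the density at which percolation becomes likely, and Holroyd~\cite{Hol} proved that this density is $(\pi^2/18+o(1))/\log n$. The sharp threshold in $[n]^d$ for all fixed $2\le r\le d$ was obtained by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM}.

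On the extremal side, it is folklore that for $r=2$ one needs exactly $n$ sites to infect $[n]^2$. For the smallest percolating sets with other graphs and thresholds see, for example, \cite{DNR,Noel,PS}. Benevides and Przykucki~\cite{BP} proved that the slowest percolating sets in $[n]^2$ take time $13n^2/18+O(n)$, having earlier treated sets of size $n$ in~\cite{BPmin}. The problem that we consider was posed by Bollob\'as (see~\cite{Mor}). Fix $r=2$, let $E(m,n)$ be the largest size of a minimal percolating set in $[m]\times[n]$, and write $E(n)=E(n,n)$. Morris~\cite{Mor} proved that $E(n)/n^2$ converges and that
\[
\frac{4n^2}{33}+o(n^2)\le E(n)\le\frac{(n+2)^2}{6},
\]
and he suspected that the limit is $4/33$. To our knowledge neither constant has been improved since. Our main result determines the limit, which lies strictly between the two.

\begin{theorem}\label{thm:main}
The largest minimal percolating sets in the $n\times n$ grid have size $\frac2{15}n^2+O(n)$. More precisely, for all $9\le m\le n$,
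\[
\frac2{15}(m-3)(n-9)\le E(m,n)\le\frac2{15}(m+3)(n+3)-\frac23,
\]
and the upper bound holds for all $m,n\ge2$.
\end{theorem}

The corresponding problem for hypercubes was solved by Riedl~\cite{RiedlCube}, who also considered trees~\cite{RiedlTree}.

In Section~\ref{sec:prelim} we fix notation and show how a minimal percolating set splits into smaller ones. In Section~\ref{sec:recursion} we use this to prove a recursive bound for sets that remain minimal next to two infected quadrants. In Section~\ref{sec:value} we construct large minimal percolating sets and deduce Theorem~\ref{thm:main}. Section~\ref{sec:questions} contains a consequence for narrow grids and some open problems. A few small cases are checked in Appendix~\ref{app}.

\subsection{Relationship to earlier work}

We follow the strategy that Benevides and Przykucki~\cite{BP} used for the percolation time. They split a spanned rectangle into two smaller ones, as in Holroyd~\cite{Hol}, and obtain a recursion by going through the possible alignments of the two. In the critical alignment it is too wasteful to treat the pieces separately, and they get the right answer by analysing how one piece affects the process inside the other. Their extremal sets are nested sequences of rectangles, each extended at the place that it infects last. Both features have counterparts here, and their diagonal extension (Move~1 in~\cite{BP}) is used in our construction.

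From Morris~\cite{Mor} we take the values of $E(m,n)$ for $n\le3$, the monotonicity of $E$, and the idea of splitting off a \emph{maximal} spanned rectangle, so that all spanned proper parts of the remainder are far from it. The idea of building dense examples from lines with two infected sites in every three, joined at places which no proper subset can infect, is also his.

There are two new ingredients. For the upper bound we build the influence of the neighbouring pieces into the induction hypothesis, in the form of two opposite quadrants. For the lower bound we use a narrower building block than in~\cite{Mor} and arrange its copies in a spiral. The first change improves the constant, and the second makes the error term linear.

\section{Notation and preliminary observations}\label{sec:prelim}

We run the process on $\ZZ^2$. This changes nothing, since the infection never leaves a rectangle containing the initial set. We write $X-v$ for $X\setminus\{v\}$, $X+v$ for $X\cup\{v\}$, and $x^+$ for $\max\{x,0\}$. Two sets are \emph{near} if their $\ell_1$ distance is at most $2$, and \emph{far} otherwise. A \emph{quadrant} is a product of two half-lines; we name the four kinds after compass directions.

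We use the following standard facts without comment. If a rectangle is near another rectangle (or a quadrant), then the closure of their union is the smallest rectangle (or quadrant) containing both. If $\cl A$ and $\cl B$ are far, then $\cl{A\cup B}=\cl A\cup\cl B$. Hence every finite set can be partitioned into parts whose closures are pairwise far rectangles.

\begin{defn}
A \emph{block} is a finite non-empty set $X\subset\ZZ^2$ such that $\cl X$ is a rectangle and $v\notin\cl{X-v}$ for every $v\in X$.
\end{defn}

The minimal percolating sets in $[m]\times[n]$ are exactly the blocks with closure $[m]\times[n]$. Any non-empty subset of a block whose closure is a rectangle is again a block, called a \emph{sub-block}. We call the elements of $X$ its \emph{points}. All other geometric terms applied to a block refer to its closure. Thus $w(X)$ and $h(X)$ are the width and height of $\cl X$, the \emph{rows} and \emph{columns} of $X$ are the lines of $\ZZ^2$ that meet $\cl X$, and a set is near $X$ if it is near $\cl X$. A block is \emph{fat} if $w(X),h(X)\ge2$.

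A rectangle, quadrant or block $Q$ \emph{absorbs} a finite set $Y$ if $Y$ can be listed as $v_1,\dots,v_k$ so that each $v_i$ is near $\cl{Q\cup\{v_1,\dots,v_{i-1}\}}$.

\begin{fact}\label{fact:basic}
Let $X$ be a block. The following statements hold, also with rows and columns exchanged.
\begin{enumerate}[(i)]
\item The first and last columns of $X$ contain points, and so does at least one of any two consecutive columns of $X$.
\item If $Q$ is near $X$ and meets every row of $X$, then $Q$ absorbs $X$.
\item If $w(X)=2$, then $X$ has two points in different columns whose rows are equal or adjacent.
\end{enumerate}
\end{fact}

Indeed, an empty boundary column, or two consecutive empty columns, would never become infected. This gives (i), and (ii) follows by working outwards from $Q$ column by column. If (iii) failed, the points in the two columns would have far closures.

We call a block $X$ \emph{reducible} if $C=X-v$ is a block for some $v\in X$. Then $v$ is added to $C$ by a \emph{short step} ($v$ is adjacent to $\cl C$), a \emph{long step} ($v$ lies in a row or column of $C$, at distance $2$) or a \emph{diagonal step} ($v$ is a diagonal neighbour of a corner of $\cl C$, and adds one row and one column). The next proposition is a version of the decompositions in~\cite{Hol,Mor}.

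\begin{prop}\label{prop:split}
Let $X$ be a $w\times h$ block with at least two points.
\begin{enumerate}[(a)]
\item If $X$ is reducible, $w,h\ge3$ and $(w,h)\ne(3,3)$, then $X-v$ is a fat block for some $v\in X$.
\item If $X$ is not reducible, then it is the disjoint union of two fat blocks $S$ and $T$, near each other, such that
\begin{enumerate}[(i)]
\item neither of them absorbs the other,
\item each has a row and a column that the other does not meet,
\item every proper sub-block of $T$ is far from $S$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose that $X-v$ is a block that is not fat, say of width $1$. Then $w=3$, $h\ge4$ and $v$ is added by a long step. Take $v$ together with the other point in its row or, if there is none, with the points in the two adjacent rows. This is a proper sub-block of width $3$, so it absorbs the rest of $X$. Deleting the last point absorbed leaves a block of width $3$ and height at least $h-2\ge2$.

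(b) Let $S$ be a maximal proper sub-block, and partition $X\setminus S$ into pairwise far sub-blocks. Since $\cl X$ is a rectangle, one of them, say $T$, is near $S$. The maximality of $S$ gives both $S\cup T=X$ and (iii). If one of $S,T$ absorbed the other, deleting the last point absorbed would show that $X$ is reducible. This proves (i), and (ii) follows by Fact~\ref{fact:basic}(ii). In particular, $S$ and $T$ occupy opposite corners of $\cl X$. If the closure of one of them were a line segment, then one of its ends would be near the other block, which would absorb it starting from that end. So both are fat.
\end{proof}

In the situation of Proposition~\ref{prop:split}(b) we always write
\[
c=w(S)+w(T)-w,\qquad d=h(S)+h(T)-h,
\]
and, for $P\in\{S,T\}$, we put $x_P=w(P)-c\ge1$ and $y_P=h(P)-d\ge1$. As $S$ and $T$ are near, we have $c,d\ge-1$ and $c+d\ge0$. The two corners of $\cl X$ that are occupied by neither block are rectangles of areas
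\[
K_1=x_Sy_T\qquad\text{and}\qquad K_2=x_Ty_S.
\]
Say $S$ is in the south-west. A point in the first column of $T$ is at distance at most $(1-c)^++y_T$ from $S$, and by (iii) this distance is at least $3$. Arguing in the same way for rows, we obtain
\begin{equation}\label{eq:stick}
y_T\ge\min\{3,c+2\}\qquad\text{and}\qquad x_T\ge\min\{3,d+2\}.
\end{equation}

It is convenient to measure the size of a block by its \emph{excess}
\[
\eps(X)=3|X|-2\bigl(w(X)+h(X)\bigr).
\]
A short step raises the excess by $1$, and a long or diagonal step lowers it by $1$. In Proposition~\ref{prop:split}(b) we have
\begin{equation}\label{eq:excess}
\eps(X)=\eps(S)+\eps(T)+2(c+d).
\end{equation}

We quote two results of Morris~\cite[Sections 3 and 4]{Mor}: the function $E(m,n)$ is non-decreasing in each variable, and $E(m,n)=\lfloor2(m+n)/3\rfloor$ for $n\in\{1,2,3\}$. The second of these is part (a) of the following lemma. Part (b) is proved in Appendix~\ref{app}.

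\begin{lemma}\label{lem:thin}
Let $X$ be a block.
\begin{enumerate}[(a)]
\item If $X$ has a side of length at most $3$, then $\eps(X)\le0$.
\item If $X$ has a side of length $4$, then $\eps(X)\le2$.
\end{enumerate}
\end{lemma}

\section{Dense minimal percolating sets}\label{sec:recursion}

In this section we prove the inequality behind the upper bound in Theorem~\ref{thm:main}. We begin with an informal account of the constant. A column of a block can contain two points in every three sites, and in our construction the infection runs along such a column in a strip of width $2$. If two long strips stand side by side, then each must stay far from everything that the other can infect, or else most of its points would be redundant. To meet at all, both must grow by an extra column. This suggests three columns between consecutive strips, and hence density $\frac23\cdot\frac15=\frac2{15}$.

A recursion for $E(m,n)$ alone does not see the extra columns, because they are forced by the surroundings of a block. We therefore represent the surroundings by two infected quadrants, and show that a block loses points according to how much it overlaps them.

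\begin{defn}
A quadrant $Q$ is \emph{compatible} with a block $X$ if $v\notin\cl{(X-v)\cup Q}$ for every $v\in X$. It is \emph{tight} for $X$ if it is near $X$ but far from every proper sub-block of $X$. Two quadrants pointing in opposite directions are \emph{admissible} for $X$ if both are compatible with $X$ and no proper sub-block of $X$ is near both.
\end{defn}

Compatibility and admissibility pass to sub-blocks. A compatible quadrant contains no point of $X$, and every quadrant far from $X$ is compatible with it.

Choose coordinates, reflecting if necessary, so that $\cl X=[w]\times[h]$ and $Q=\{(x,y):x\ge x_0,\ y\ge y_0\}$. The \emph{overlap} of $Q$ with $X$ is the pair
\[
(a,b)=\bigl(w+1-\max\{x_0,1\},\ h+1-\max\{y_0,1\}\bigr).
\]
When positive, $a$ and $b$ are the numbers of columns and rows of $X$ that $Q$ meets. A sub-block with north-east corner $(w-\alpha,h-\beta)$ is at distance $(1-a+\alpha)^++(1-b+\beta)^+$ from $Q$. So it is near $Q$ if and only if
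\begin{equation}\label{eq:near}
a-\alpha\ge-1,\qquad b-\beta\ge-1\qquad\text{and}\qquad a+b\ge\alpha+\beta.
\end{equation}
In particular, if $Q$ is near $X$ then $a,b\ge-1$ and $a+b\ge0$. If $Q$ is compatible with $X$, then $b=h$ implies $a\le0$, and $a=w$ implies $b\le0$. If $X$ is fat and $Q$ is tight, then the argument for \eqref{eq:stick} gives
\begin{equation}\label{eq:tight}
h-b\ge\min\{3,a+2\}\qquad\text{and}\qquad w-a\ge\min\{3,b+2\}.
\end{equation}

\begin{defn}
The \emph{penalty} of a quadrant $Q$ that has overlap $(a,b)$ with $X$ is
\[
\kappa(Q,X)=\begin{cases}
0&\text{if $Q$ is far from $X$},\\
(a+b-3)^+&\text{if $Q$ is near $X$ but not tight},\\
\bigl((a+2)(b+2)-6\bigr)^+&\text{if $Q$ is tight for $X$}.
\end{cases}
\]
The \emph{slack} of a fat $w\times h$ block $X$ is
\[
\sigma(X)=\mu(X)-\tfrac52\,\eps(X)^+,\qquad\text{where}\quad\mu(X)=\bigl((w-2)(h-2)-1\bigr)^+.
\]
\end{defn}

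Note that $(a+2)(b+2)-6=a+b-3+(a+1)(b+1)$. Hence every quadrant near $X$ has penalty at least $(a+b-3)^+$, with equality if $a=-1$ or $b=-1$. The penalty is zero whenever $a+b\le1$.

The next lemma says that a block is sparse if a compatible quadrant can sweep across it.

\begin{lemma}\label{lem:sweep}
Let $Q$ be compatible with $X$ and near $X$, and suppose that $Q$ meets every row of $X$. Then $Q$ meets no column of $X$, each column contains at most one point of $X$, and $3|X|\le2(w(X)+1)$. Equivalently, $\eps(X)\le2-2h(X)$.
\end{lemma}

\begin{proof}
The first statement was noted above. Say $Q$ lies to the right of $X$. By Fact~\ref{fact:basic}(i), $Q$ infects all of $\cl X$ with the help of one point from each occupied column, so no column has a second point. If three consecutive columns were occupied, the point in the middle one would not be needed either. Hence at most $2(w(X)+1)/3$ columns are occupied.
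\end{proof}

The base of our induction is the following lemma, also proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:small}
Let $Q$ be compatible with a fat block $X$ and near $X$, with overlap $(a,b)$.
\begin{enumerate}[(a)]
\item If $X$ has a side of length $2$, then $\kappa(Q,X)=0$. If in addition $Q$ does not absorb $X$, then $a+b\le1$.
\item If $X$ is a $3\times3$ block, then $\kappa(Q,X)=0$.
\end{enumerate}
\end{lemma}

We can now state the main result of this section.

\begin{theorem}\label{thm:slack}
If $X$ is a fat block and the quadrants $Q^-,Q^+$ are admissible for $X$, then
\[
\sigma(X)\ge\kappa(Q^-,X)+\kappa(Q^+,X).
\]
\end{theorem}

By placing one or both quadrants far away, we see that this includes the inequalities $\sigma(X)\ge\kappa(Q,X)$ for a single compatible quadrant $Q$, and $\sigma(X)\ge0$.

\begin{proof}
We use induction on $|X|$. Write $w=w(X)$, $h=h(X)$ and $\kappa^\pm=\kappa(Q^\pm,X)$. If $X$ has a side of length $2$ or is a $3\times3$ block, then both sides of the inequality vanish by Lemmas~\ref{lem:thin}(a) and~\ref{lem:small}. So assume that $w,h\ge3$ and $\max\{w,h\}\ge4$. Then $\mu(X)=(w-2)(h-2)-1$, and for every fat sub-block $C$ we have
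\begin{equation}\label{eq:mu}
\mu(X)-\mu(C)\ge\bigl(w-w(C)\bigr)(h-2)-1.
\end{equation}
We may assume that $Q^-$ points south-west and $Q^+$ north-east. This set-up is preserved by a half-turn and by exchanging the two coordinates, and these are the symmetries that we use. Note that a quadrant near a proper sub-block of $X$ is not tight for $X$.

\medskip\noindent\textbf{Case 1: $X$ is reducible.}
By Proposition~\ref{prop:split}(a) we have $X=C+v$ with $C$ fat. Put $\Delta^\pm=\kappa^\pm-\kappa(Q^\pm,C)$. By the induction hypothesis it is enough to show that
\begin{equation}\label{eq:step}
\Delta^-+\Delta^+\le\sigma(X)-\sigma(C).
\end{equation}
We do this in all but one situation, where we argue directly.

Suppose first that $v$ is added by a diagonal step. The excess decreases, so
\[
\sigma(X)-\sigma(C)\ge(w-2)(h-2)-1-(w-3)(h-3)=w+h-6.
\]
By admissibility at most one of the quadrants is near $C$. If $Q$ is such a quadrant, then each coordinate of its overlap grows by at most $1$ as we pass from $C$ to $X$. They cannot both grow, as then $v\in\cl{C\cup Q}$. So $Q$ contributes at most $1$ to $\Delta^-+\Delta^+$.

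Now consider the quadrants near $X$ but far from $C$. By symmetry $v$ is the north-east or the south-east corner of $\cl X$. In the first case only $Q^+$ can be such a quadrant. By \eqref{eq:near} its overlap with $X$ then satisfies $a=-1$, $b=-1$ or $a+b\le1$, so $\kappa^+\le\max\{w,h\}-4$. In the second case, if $Q^+$ is such a quadrant then $a=-1$ or $a+b=0$, so $\kappa^+\le(h-4)^+$. Likewise, if $Q^-$ is such a quadrant then $\kappa^-\le(w-4)^+$. In all cases
\[
\Delta^-+\Delta^+\le1+(w-4)^++(h-4)^+\le w+h-6,
\]
and \eqref{eq:step} holds.

Suppose now that $v$ is added by a short or long step. By symmetry it adds $t\in\{1,2\}$ columns on the right. If $Q^-$ is near $X$, then it is near $C$, and it does not meet the column of $v$ because $v\notin\cl{C\cup Q^-}$. Hence $\Delta^-\le t-1$. The quadrant $Q^+$ is far from $C$, as otherwise $v\in\cl{C\cup Q^+}$. So if $Q^+$ is near $X$, with overlap $(a,b)$, then \eqref{eq:near} gives $a\le t-2$ or $a+b\le1$. Thus $\kappa^+$ can be positive only in the following ways:
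\begin{itemize}
\item $a=-1$ and $\kappa^+=b-4\le h-4$;
\item $t=2$, $a=0$, $Q^+$ is not tight and $\kappa^+=b-3\le h-3$;
\item $t=2$, $a=0$, $Q^+$ is tight and $\kappa^+=2b-2\le2h-6$, by \eqref{eq:tight}.
\end{itemize}
It follows that $\Delta^-+\Delta^+\le t(h-2)-1$. By \eqref{eq:mu} this proves \eqref{eq:step} unless $\eps(X)^+>\eps(C)^+$, that is, unless $t=1$ and $\eps(X)>0$.

In this remaining situation $w,h\ge4$ by Lemma~\ref{lem:thin}(a), so $\sigma(X)-\sigma(C)=h-2-\frac52$. By Lemma~\ref{lem:sweep} we cannot have $b=h$, so $\kappa^+\le(h-5)^+$. This gives \eqref{eq:step} for $h\ge5$.

Finally let $h=4$. Then $\kappa^+=0$, and by induction $\kappa^-\le\kappa(Q^-,C)\le\sigma(C)=\sigma(X)+\frac12$. By Lemma~\ref{lem:thin}(b) we have $\eps(X)\in\{1,2\}$. If $\eps(X)=2$, then $\sigma(X)$ and $\kappa^-$ are integers, so $\kappa^-\le\sigma(X)$. If $\eps(X)=1$, then $3|X|=2w+9$, so $3$ divides $w$ and $w\ge6$. If $Q^-$ is near $X$, it has the same overlap $(a,b)$ with $X$ as with the $(w-1)\times4$ block $C$. Since $a=w-1$ implies $b\le0$ and $b=4$ implies $a\le0$, we have $a+b\le w+1$. Therefore $\kappa^-\le w-2\le2w-\frac{15}2=\sigma(X)$.

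\medskip\noindent\textbf{Case 2: $X$ is not reducible.}
Let $S$ and $T$ be given by Proposition~\ref{prop:split}(b). Let $Q_T$ be the quadrant that points away from $S$ and satisfies $Q_T\cap\cl X=\cl T$, and define $Q_S$ similarly. Extending a rectangle in a corner of $\cl X$ to a quadrant in this way does not change its distance to any site of $\cl X$. So $Q_T$ acts inside $\cl X$ exactly as $T$ does, and $Q_S$ as $S$ does. In particular $Q_T$ is compatible with $S$ and does not absorb it, while $Q_S$ is compatible with $T$, does not absorb it and is tight for it. Both overlaps equal $(c,d)$.

The following claim shows that the penalties of these two quadrants, together with at most four sites from each empty corner, pay for joining $S$ to $T$.

\begin{claim}\label{claim:merge}
We have
\[
\sigma(X)\ge\bigl[\sigma(S)-\kappa(Q_T,S)\bigr]+\bigl[\sigma(T)-\kappa(Q_S,T)\bigr]+(K_1-4)^++(K_2-4)^+.
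\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:merge}]
The claim does not involve $Q^\pm$, so we may place $S$ in the south-west. Let $\nu$ be the number of blocks among $S,T$ with a side of length $2$. Expanding the product, we have
\[
(w-2)(h-2)=\sum_{P\in\{S,T\}}(w(P)-2)(h(P)-2)-(c-2)(d-2)+K_1+K_2,
\]
and the sum over $P$ equals $\mu(S)+\mu(T)+2-\nu$. By \eqref{eq:excess}, $\eps(X)^+\le\eps(S)^++\eps(T)^++2(c+d)$. Hence
\[
\sigma(X)\ge\sigma(S)+\sigma(T)+K_1+K_2-\Lambda,\qquad\text{where }\Lambda=cd+3(c+d)+3+\nu,
\]
and it is enough to prove that
\begin{equation}\label{eq:corners}
\Lambda-\kappa(Q_T,S)-\kappa(Q_S,T)\le\min\{K_1,4\}+\min\{K_2,4\}.
\end{equation}

Suppose that $c+d\le1$ and, by symmetry, that $c\le d$. Here we do not need the penalties. If $c=-1$, then $x_S,x_T\ge3$, so $K_1,K_2\ge3$, while $\Lambda=2d+\nu\le6$. If $c=d=0$, then $K_1,K_2\ge4$ and $\Lambda\le5$. If $(c,d)=(0,1)$, then \eqref{eq:stick} gives $y_T\ge2$ and $x_T\ge3$. So $K_1\ge4$ and $K_2\ge3$, and both sides of $T$ have length at least $3$, whence $\Lambda=6+\nu\le7$. In each case \eqref{eq:corners} holds.

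Suppose now that $c+d\ge2$. Then $\nu=0$ by Lemma~\ref{lem:small}(a), and
\[
\kappa(Q_T,S)+\kappa(Q_S,T)\ge(c+d-3)+(c+2)(d+2)-6=\Lambda-8.
\]
So we need $K_1,K_2\ge4$, and by symmetry we consider only $K_1=x_Sy_T$. If $c=-1$ then $x_S\ge4$. If $c=0$ then $x_S\ge3$ and $y_T\ge2$. If $c\ge1$ then $y_T\ge3$. It remains to exclude the case $c\ge1$, $x_S=1$, $y_T=3$, in which $d=h(T)-3\ge0$.

If $d\ge1$, then all of the top side of $\cl S$ except its first site lies in $\cl T$, so that site is a point of $S$. It is adjacent to $\cl T$, and after absorbing it $T$ meets every column of $S$. Thus $T$ absorbs $S$, a contradiction.

If $d=0$, then $c\ge2$, $h(T)=3$ and $w(T)\ge4$. A fat sub-block of $T$ that meets one of the first two columns of $T$ is near $S$, so it must be $T$ itself. Apply Proposition~\ref{prop:split} to $T$. It cannot split into two fat blocks, so some $T-v$ is a fat block, and this block misses the first two columns. Then $v$ is added by a long step, and $\cl{T-v}$ contains the lowest site of $\cl T$ in the third column. That site is near $S$, again a contradiction.
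\end{proof}

The rest of each empty corner is enough to pay for a quadrant that enters it.

\begin{claim}\label{claim:corner}
Suppose that $S$ and $T$ occupy the north-west and south-east corners of $\cl X$, in some order, and let $K\in\{K_1,K_2\}$ be the area of the north-east corner. If $Q^+$ is far from both $S$ and $T$, then $\kappa^+\le(K-4)^+$. The same holds for $Q^-$ and the south-west corner.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:corner}]
Let the corner have width $\alpha$ and height $\beta$. We may assume that $Q^+$ is near $X$, with overlap $(a,b)$ satisfying $a+b\ge2$ and, by symmetry, $b\ge1$. Condition \eqref{eq:near} fails for $(\alpha,0)$ and for $(0,\beta)$, so $\alpha\ge a+2$ and $\beta\ge\min\{b+2,a+b+1\}$. If $a\ge1$, then $K\ge(a+2)(b+2)$. If $a\in\{-1,0\}$, then $K\ge(a+2)(a+b+1)=(a+2)(b+2)-2$. In both cases $(a+2)(b+2)-6\le K-4$.
\end{proof}

We now compare the positions of $S$ and $T$ with those of $Q^-$ and $Q^+$. If the two blocks lie in the south-west and north-east, we call them $P^-$ and $P^+$ respectively. We then say that $Q^\pm$ is \emph{long} if it is near $X$ and its overlap with $X$ has $a>w(P^\pm)$ or $b>h(P^\pm)$. One of the following holds.
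\begin{enumerate}[{Condition} A:]
\item the blocks lie in the south-west and north-east, and neither quadrant is long;
\item the blocks lie in the north-west and south-east, and both quadrants are far from both blocks;
\item the blocks lie in the south-west and north-east, and some quadrant is long;
\item the blocks lie in the north-west and south-east, and some quadrant is near one of them.
\end{enumerate}

Assume that Condition A holds. If $Q^\pm$ is near $X$, then it is near $P^\pm$ with the same overlap, so
\begin{equation}\label{eq:pass}
\kappa^\pm\le\kappa(Q^\pm,P^\pm).
\end{equation}
The quadrants $Q^-$ and $Q_{P^+}$ are admissible for $P^-$. Indeed, if a proper sub-block $D$ of $P^-$ were near both, then $\cl{D\cup P^+\cup Q^-}$ would contain $\cl X$, and $Q^-$ would not be compatible with $X$. Similarly $Q_{P^-}$ and $Q^+$ are admissible for $P^+$. By the induction hypothesis and \eqref{eq:pass}, the two square brackets in Claim~\ref{claim:merge} add up to at least $\kappa^-+\kappa^+$, as required.

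If Condition B holds, then both square brackets are non-negative by the induction hypothesis, and the theorem follows from Claims~\ref{claim:merge} and~\ref{claim:corner}.

Under the last two conditions one of the blocks will be sparse. Calling it $P$ and the other one $C$, we shall use the following consequence of \eqref{eq:excess}:
\begin{equation}\label{eq:sparse}
\text{if }\ \eps(P)\le2-2h(P)\ \text{ and }\ c+d\le h(P)-1,\ \text{ then }\ \eps(X)\le\eps(C).
\end{equation}
Since $d\le h(P)-1$, the second hypothesis holds whenever $c\le0$ or $c+d\le0$.

Assume that Condition C holds. By symmetry, $Q^+$ is long with $b>h(P)$, where $P=P^+$ and $C=P^-$. Lemma~\ref{lem:sweep} applies to $Q^+$ and $P$. It gives $\eps(P)\le2-2h(P)$ and $a\le0$, so $\kappa^+\le h-3$. Let $u$ be the point in the first column of $P$. Then $\cl{Q^+\cup(P-u)}$ is a quadrant that comes within two columns of $u$ and reaches at least one row below $P$. It is far from $C$, since otherwise $u\in\cl{(X-u)\cup Q^+}$. By \eqref{eq:near}, either $c-2\le-2$ or $(c-2)+(d+1)\le-1$. That is, $c\le0$ or $c+d\le0$. Hence $\eps(X)\le\eps(C)$ by \eqref{eq:sparse}.

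If $Q^-$ is not long, then it satisfies \eqref{eq:pass}, so \eqref{eq:mu} and the induction hypothesis give
\[
\sigma(X)\ge\sigma(C)+h-3\ge\kappa^-+\kappa^+.
\]
If $Q^-$ is long, then it meets all columns or all rows of $C$. By Lemma~\ref{lem:sweep} we have $\kappa^-\le w-3$ or $\kappa^-\le h-3$ respectively, and $\eps(X)\le\eps(C)<0$. Thus
\[
\sigma(X)=\mu(X)=(w-3)(h-3)+(w-3)+(h-3).
\]
This is at least $\kappa^-+\kappa^+$ unless $w=3$ and $Q^-$ meets all rows of $C$. In that case $P$ and $C$ have width $2$, and by Lemma~\ref{lem:sweep} two points each, so they are $2\times2$ blocks. Also $c=1$, so $d=-1$, $h=5$ and $\sigma(X)=2$. Since $Q^+$ is far from $C$ and $b\ge3$, condition \eqref{eq:near} with $(\alpha,\beta)=(1,3)$ gives $a=-1$ or $a+b\le3$. Hence $\kappa^+\le1$, and by symmetry $\kappa^-\le1$, as required.

Finally, assume that Condition D holds. By symmetry, $Q^+$ is near the south-east block, which we call $C$. Let $P$ be the other block, and put $r=w-w(C)$ and $s=h-h(C)\le h-2$. The quadrant $\cl{C\cup Q^+}$ is compatible with $P$, is near $P$ and meets all of its rows. By Lemma~\ref{lem:sweep} it meets no column of $P$, so $c\le0$, and \eqref{eq:sparse} gives $\eps(X)\le\eps(C)$. Moreover $Q^+$ meets at most $w-w(P)=w(C)-c$ columns of $X$, so
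\[
\kappa^+\le\kappa(Q^+,C)+s-c.
\]
By \eqref{eq:mu} and the induction hypothesis, $\sigma(X)\ge\kappa(Q^+,C)+r(h-2)-1$. It therefore suffices to prove that
\begin{equation}\label{eq:last}
\kappa^-+s-c\le r(h-2)-1.
\end{equation}
Note that $r=w(P)-c\ge2-c\ge2$ and $s-c=h(P)-(c+d)\le h(P)$.

If $Q^-$ is tight for $X$ and $\kappa^->0$, then Claim~\ref{claim:corner} gives
\[
\kappa^-+s-c\le r\bigl(h-h(P)\bigr)-4+h(P)\le r(h-2)-2.
\]
Otherwise we claim that $\kappa^--c\le r+h-5$. If $\kappa^-=0$, this follows from $-c\le r-2$. If $\kappa^->0$, then $\kappa^-=a+b-3$, where $(a,b)$ now denotes the overlap of $Q^-$ with $X$. By admissibility $Q^-$ is far from $C$, so $a\le r-2$ or $a+b\le r-1$. Hence $a+b\le r+h-2$. Equality requires $a=r-2$ and $b=h$, which forces $a\le0$, $r=2$ and $c=0$. Since $-c\le1$, we always have $a+b-c\le r+h-2$, as claimed. Consequently
\[
\kappa^-+s-c\le r+2h-7=r(h-2)-1-(r-2)(h-3).
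\]
This proves \eqref{eq:last}, and with it Theorem~\ref{thm:slack}.
\end{proof}

\section{Computing the asymptotic value of $E(n)$}\label{sec:value}

We now construct blocks that match Theorem~\ref{thm:slack} up to a linear error. For $k\ge1$ let $z=(1,3k+1)$, and define the \emph{hook}
\[
B_k=\{(2,0),(3,0)\}\cup\{(3,3i-1),(3,3i):1\le i\le k\}\cup\{z\}.
\]
It has $2k+3$ points.

\begin{lemma}\label{lem:hook}
The hook $B_k$ is a $3\times(3k+2)$ block, and no proper subset of $B_k$ infects a site of the first column other than $z$.
\end{lemma}

\begin{proof}
The set $B'=B_k-z$ has closure $\{2,3\}\times\{0,\dots,3k\}$, and $(2,3k)$ is the only site of this rectangle that is near $z$. So $\cl{B_k}$ has the stated dimensions, and it is enough to check that for $v\in B'$ the closure of $B'-v$ contains neither $v$ nor $(2,3k)$. If $v=(2,0)$, all remaining points lie in column $3$. If $v=(3,0)$, the closure is $\{(2,0)\}\cup(\{3\}\times\{2,\dots,3k\})$. Any other $v$ lies in one of two consecutive rows that contain no point of $B'-v$, and all points above these rows lie in column $3$.
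\end{proof}

Call a block with closure $[w]\times[h]$ \emph{open} if none of its proper subsets infects a site $(w,y)$ with $y\ge4$. By Lemma~\ref{lem:hook}, a half-turn and a translation make $B_k$ into an open block. The next lemma describes the only move that we need.

\begin{lemma}\label{lem:move}
If $X$ is an open $w\times h$ block with $h\ge7$, then there is an open $(h+1)\times(w+4)$ block with at least $|X|+\frac23h-1$ points.
\end{lemma}

\begin{proof}
Let $k=\lfloor(h-4)/3\rfloor\ge1$, and let $B$ be the translate of $B_k$ by $(w+1,h-3k)$. It has $2k+3\ge\frac23h-1$ points, and it occupies columns $w+2$ to $w+4$ and rows $h-3k\ge4$ to $h+1$. Hence $\cl{X\cup B}=[w+4]\times[h+1]$.

The sites of $\cl X$ near $\cl B$ have the form $(w,y)$ with $y\ge4$, so no proper subset of $X$ infects them. The sites of $\cl B$ near $\cl X$ are those of its first column other than the top one, so no proper subset of $B$ infects them. Therefore, for every $v\in X\cup B$,
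\[
\cl{(X\cup B)-v}=\cl{X-v}\cup\cl{B-v}.
\]
This set contains neither $v$ nor any site $(x,h+1)$ with $x\le w+1$. So $X\cup B$ is a block, and the rotation $(x,y)\mapsto(y,w+5-x)$ makes it open.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.3]
\foreach \x/\y in {7/13,6/13,6/11,6/10,6/8,6/7,8/6,
 11/10,12/10,12/12,12/13,10/14,
 9/17,9/18,7/18,6/18,5/16,
 2/15,1/15,1/13,1/12,1/10,1/9,1/7,1/6,3/5,
 6/2,6/1,8/1,9/1,11/1,12/1,13/3,
 16/6,17/6,17/8,17/9,17/11,17/12,17/14,17/15,17/17,17/18,15/19}
 \fill[gray] (\x-1,\y-1) rectangle +(1,1);
\draw[lightgray] (0,0) grid (17,19);
\draw[very thick,dashed] (5,5) rectangle (8,13) (9,9) rectangle (12,14)
 (4,15) rectangle (9,18) (0,4) rectangle (3,15)
 (5,0) rectangle (13,3) (14,5) rectangle (17,19);
\end{tikzpicture}
\caption{The spiral obtained from $B_2$ by five applications of Lemma~\ref{lem:move}, drawn without the rotations. The dashed rectangles are the closures of the hooks.}
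\label{fig:spiral}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the lower bound. Let $h_0\ge8$ with $h_0\equiv2\pmod3$. Take an open $3\times h_0$ hook, which has $\frac23h_0+\frac53$ points, and apply Lemma~\ref{lem:move} repeatedly (see Figure~\ref{fig:spiral}). After $2i+1$ applications we have an open $\ell_i\times(5i+7)$ block, where $\ell_i=h_0+5i+1$. Let $N_i$ be its number of points. Then $N_0\ge\frac43h_0\ge\frac43(\ell_0-7)$ and
\[
N_{i+1}-N_i\ge\tfrac23(5i+7)+\tfrac23(\ell_i+4)-2=\tfrac23(i+3)(\ell_{i+1}-7)-\tfrac23(i+2)(\ell_i-7).
\]
Hence $N_i\ge\frac23(i+2)(\ell_i-7)$ for all $i\ge0$. If $n\ge5i+9$, we can choose $h_0$ so that $n-2\le\ell_i\le n$. By the monotonicity of $E$,
\begin{equation}\label{eq:lower}
E(5i+7,n)\ge\tfrac23(i+2)(n-9)\qquad\text{for all }i\ge0\text{ and }n\ge5i+9.
\end{equation}
Given $9\le m\le n$, take $i=\lfloor(m-9)/5\rfloor$. Then $5i+9\le m$ and $5(i+2)\ge m-3$, so $E(m,n)\ge\frac2{15}(m-3)(n-9)$.

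For the upper bound, let $m,n\ge2$ and let $X$ be a minimal percolating set in $[m]\times[n]$. Then $X$ is a fat block, so $\sigma(X)\ge0$ by Theorem~\ref{thm:slack}. This gives
\[
\tfrac52\bigl(3|X|-2(m+n)\bigr)\le(m-2)(n-2),
\]
which rearranges to $15|X|\le2(m+3)(n+3)-10$.
\end{proof}

\section{Concluding remarks and further questions}\label{sec:questions}

Theorem~\ref{thm:main} shows that $E(m,n)=\frac2{15}mn+O(m+n)$ for all rectangles. For one width in every five, \eqref{eq:lower} and the upper bound also give the exact rate of growth in $n$.

\begin{theorem}
If $m\ge7$, $m\equiv2\pmod5$ and $n\ge m+2$, then
\[
\tfrac2{15}(m+3)(n-9)\le E(m,n)\le\tfrac2{15}(m+3)(n+3).
\]
\end{theorem}

We expect that for other widths the spare columns are of little use. This is so for $m\le4$, by Lemma~\ref{lem:thin} and the results of Morris quoted before it.

\begin{conj}
For every fixed $m\ge2$ we have $E(m,n)=\frac23\lfloor(m+3)/5\rfloor\,n+O(1)$.
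\end{conj}

For squares, our bounds place $E(n)-\frac2{15}n^2$ between $-\frac85n$ and $\frac45n+O(1)$. We have not tried to optimize either coefficient.

\begin{question}
Does $\bigl(E(n)-\frac2{15}n^2\bigr)/n$ converge, and if so, what is its limit?
\end{question}

Morris~\cite{Mor} also constructed dense minimal percolating sets in higher dimensions. There a neighbouring box can approach along a face, along an edge or at a corner, and we do not know what should replace our pair of quadrants.

\begin{question}
For fixed $d\ge3$, what is the asymptotic size of the largest minimal percolating set for $2$-neighbour bootstrap percolation on $[n]^d$?
\end{question}

\appendix
\section{Analysis of small cases}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:thin}(b)]
Let $X$ have rows $1$ to $4$, and let $C$ be any sub-block of height $4$. It absorbs the rest of $X$ column by column. As in Lemma~\ref{lem:sweep}, each column outside $C$ has at most one point, and on either side of $C$ no three consecutive columns are occupied, even if we count the boundary column of $C$. Let $\lambda,\rho\in\{0,1\}$ be the numbers of points in the columns immediately to the left and right of $C$, and let $C^*$ be $C$ together with these points. The columns next to $C^*$ are empty, so if $X$ has $j$ further columns on one side, they contain at most $2j/3$ points. Thus
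\[
\eps(X)\le\eps(C^*)=\eps(C)+\lambda+\rho.
\]

Suppose first that we can take $C=D+u$, where $D$ is a block of height at most $3$. If $u$ is added by a long or diagonal step, then $\eps(C)\le-1$ by Lemma~\ref{lem:thin}(a), and $\eps(C^*)\le1$. If it is added by a short step, then no point of $C^*\setminus C$ lies in the row of $u$, since together with $D$ it would infect $u$. So $C^*-u$ is a block of height $3$, and again $\eps(C^*)\le1$.

We may therefore assume that
\begin{equation}\label{eq:nostep}
\text{no sub-block of height $4$ consists of a block of smaller height and one further point.}
\end{equation}
Let $C$ be a minimal sub-block of height $4$. By \eqref{eq:nostep} it is not reducible, so Proposition~\ref{prop:split}(b) splits it into $S$ and $T$, say with $S$ in the south-west. Both have height $2$ or $3$, so $\eps(S),\eps(T)\le0$, and
\[
\eps(C^*)=(\eps(S)+\lambda)+(\eps(T)+\rho)+2(c+d).
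\]
Since $y_T=4-h(S)\le2$, inequality \eqref{eq:stick} gives $c\le2-h(S)$, and so $c+d\le h(T)-2\le1$. If $c+d=0$ we are done. Otherwise $h(T)=3$ and $c=2-h(S)$, and we show that the first two brackets are at most $0$.

A point in the column to the right of $C$ is near $T$, so by \eqref{eq:nostep} it lies in a row of $T$. Adding it to $T$ gives a block of height $3$, so $\eps(T)+\rho\le0$. If $h(S)=3$, then $\eps(S)+\lambda\le0$ in the same way. If $h(S)=2$, then $c=0$. Any point in the last column of $S$ is near $T$, so by \eqref{eq:nostep} there is just one such point $u$, in row $2$. The preceding column is empty: a point in row $2$ would infect $u$ together with $T$, and a point in row $1$ would be near $T+u$, contrary to \eqref{eq:nostep}. Hence the two points of $S$ given by Fact~\ref{fact:basic}(iii) differ from $u$, and they absorb $S-u$. So $S-u$ is a block of height $2$, to which $u$ is added by a long step. Thus $\eps(S)\le-1$ and $\eps(S)+\lambda\le0$.
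\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $\cl X=[w]\times[h]$, and let $Q$ point north-east.

(a) Say $w=2$. We show that if $a+b\ge2$, then $Q$ absorbs $X$ and $a+b\le3$. Both statements follow, since a tight quadrant absorbs no point. If $a=2$, then $b\le0$ and $Q$ absorbs $X$ by Fact~\ref{fact:basic}(ii). So let $a\le1$, and hence $b\ge1$.

By Fact~\ref{fact:basic} there are sub-blocks $C_0\subset C_1\subset\dots\subset C_j=X$ of width $2$, where $C_0$ has two points and height at most $2$, and each subsequent block has one more point and at most two more rows. Let $C_i$ be the first of them that is near $Q$. By compatibility no point of $X$ lies above $C_i$. If $i\ge1$, then $C_{i-1}$ reaches row $h-2$, so it is near $Q$ by \eqref{eq:near}, a contradiction. Hence $C_0$ lies in the top two rows. Its right-hand point is at distance at most $(1-a)+(2-b)^+\le2$ from $Q$. So $Q$ absorbs this point, then the other point of $C_0$, and then all of $X$.

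If $a=1$, then $b=1$, because the right-hand point of $C_0$ is not in $Q$. If $a\le0$, then $b\le3$, because otherwise one of the rows $h-2$ and $h-3$ would contain a point of $X$ lying in $\cl{C_0\cup Q}$. In both cases $a+b\le3$.

(b) If $Q$ is tight, then \eqref{eq:tight} with $w=h=3$ gives $a+b\le1$. Otherwise a positive penalty requires $a+b\ge4$. Since $a=3$ implies $b\le0$ and vice versa, this means that $a=b=2$. Then the points of $X$ in the top row and the last column are $(1,3)$ and $(3,1)$, and together with $Q$ they infect all of $\cl X$. These two points alone do not form a block, so $X$ has a third point. This contradicts compatibility.
\end{proof}

\end{document}
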